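\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Rej}{{\sf Rej}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calx}{{\mathcal X}}

\title{Robust Testing of Lifted Codes in the Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lift of an affine-invariant code $C$ on $\F_q^t$ consists of the functions on $\F_q^n$ that restrict to a word of $C$ on every $t$-dimensional affine subspace. A subspace test for the lift is robust if its local views of a function far from the code are, on average, far from the local code. Guo, Haramaty and Sudan~\cite{GHS} showed that the $2t$-dimensional test is $\Omega(\delta^{72})$-robust, where $\delta$ is the relative distance of $C$. Their work left open whether the natural, $t$-dimensional, test is robust.

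We settle this question. For every $t \geq 2$ the natural test is robust, with robustness $\Omega(\delta^2)$, or $\Omega(\delta^3)$ in the corner case $t=2$, $\delta<3/q$. For $t=1$ it is not robust in general: on lifted Reed-Solomon codes of constant distance, the line test can have robustness $O(1/q)$.

The positive result rests on an analysis of the $(t+1)$-dimensional test. For every $C$ other than the parity check code, we show that a function at distance $\epsilon$ from the lift has expected local distance $\Omega(\min\{\epsilon,\delta\})$, with a constant independent of $q$, $t$ and $n$. The exponent of $\delta$ in this bound is optimal, and the exception is necessary.
\end{abstract}

\section{Introduction}

Suppose that on a typical small affine subspace, a function can be made into a codeword by changing a few of its values. Must the function itself be close to a codeword, and how small may the subspaces be? We answer these questions for lifted codes.

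\subsection{Lifted codes}

Let $\F=\F_q$ be a field of characteristic $p$, and let $t\ge1$. A {\em base code} is a nonzero proper linear subspace $C$ of $\{\F^t\to\F\}$ that is closed under composition with every affine map $\F^t\to\F^t$, invertible or not. We write $\delta$ for its relative distance. A {\em $k$-flat} is a $k$-dimensional affine subspace, which we identify with $\F^k$ by any affine bijection. For $n\geq t$, the {\em lift} of $C$ is
$$C_n=\{f:\F^n\to\F \mid f|_B\in C \mbox{ for every $t$-flat } B\}.$$

Lifting was introduced by Ben-Sasson et al.~\cite{BMSS} and developed by Guo, Kopparty and Sudan~\cite{GKS}. Reed-Muller codes of degree $d$ are lifts from any dimension $t\geq (d+1)/(q-q/p)$~\cite{FS,KR}. In small characteristic, lifts of Reed-Solomon codes can have rate close to $1$ together with constant distance~\cite{GKS}. One base code will need separate treatment: the {\em parity code}, which consists of all functions on $\F^t$ whose values sum to zero.

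For $k\geq t$, the {\em $k$-flat test} reads $f$ on a uniformly random $k$-flat $A$ and checks that $f|_A\in C_k$. The case $k=t$ is the {\em natural test}. Its rejection probability was analyzed by Kaufman and Sudan~\cite{KS}, by Haramaty, Ron-Zewi and Sudan~\cite{HRS}, and by Kaufman and Minzer~\cite{KM}.

\subsection{Robust testing}

The composition of local tests, as in constructions of PCPs, calls for a stronger guarantee than a large rejection probability~\cite{BGHSV,BS}. Let $\dist(f,g)$ denote fractional Hamming distance. For a function $f$ on a space of dimension $n\geq t$, let $\dist(f)$ be its distance from $C_n$, and let
$$\rho_k(f)=\E_A[\dist(f|_A)],$$
where $A$ is a uniformly random $k$-flat. The $k$-flat test is {\em $\alpha$-robust} if $\rho_k(f)\geq\alpha\cdot\dist(f)$ for all $n\geq k$ and all $f:\F^n\to\F$. One would like $\alpha$ to depend only on $\delta$. Bounds on the rejection probability do not give this, since a rejected view might be wrong in just one of its $q^k$ places.

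For polynomials whose degree is a small enough fraction of $q$, robustness of the line and plane tests is classical~\cite{PS,FS,RS}. The first result for general lifted codes is due to Guo, Haramaty and Sudan~\cite{GHS}. They showed that the $2t$-flat test, which they call almost natural, is $\Omega(\delta^{72})$-robust. This also gave the first robust low-degree test for degrees above $q/2$. Dinur, Harsha, Kaufman and Ron-Zewi~\cite{DHKR} found a more direct proof through agreement testing. Their passage from ordinary to robust soundness loses only a factor of order $\delta^3$, but uses flats of dimension more than $2t$. Both results thus make at least $q^{2t}$ queries, while the code is defined by constraints on $q^t$ points. Whether the natural test is robust remained open.

\subsection{Main Result}

Our main theorem shows that one extra dimension already gives robustness linear in $\delta$.

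\begin{theorem}\label{thm:main}
There is a constant $c_1>0$ such that for every $q$ and $t$, every base code $C$ other than the parity code, every $n\geq t+1$ and every $f:\F^n\to\F$,
$$\rho_{t+1}(f)\geq c_1\cdot\min\{\dist(f),\delta\}.$$
In particular, the $(t+1)$-flat test is $c_1\delta$-robust.
\end{theorem}

We always have $\rho_k(f)\leq\dist(f)$. So as long as $\dist(f)\le\delta$, the local and global distances are within a constant factor of each other. In Appendix~\ref{app} we show that the exponent of $\delta$ cannot be lowered, and that the inequality fails for the parity code. For that code it holds for the $(t+2)$-flat test with constant $c_1/2$, as one sees by taking $C_{t+1}$ as the base code.

\subsection{The natural test}

Theorem~\ref{thm:main} can often be applied one dimension below the base code. This leads to the robustness of the natural test.

\begin{theorem}\label{thm:natural}
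There is a constant $c_2>0$ such that the following holds for every $q$, every $t\geq2$ and every base code $C$. If $t\geq3$ or $\delta\geq3/q$, then the $t$-flat test is $c_2\delta^2$-robust. In the remaining case it is $c_2\delta^3$-robust.
\end{theorem}

We do not know the best exponent in Theorem~\ref{thm:natural}. The condition $t\geq2$, however, cannot be removed.

\begin{theorem}\label{thm:lines}
Let $q\geq p^2$ and $q-q/p-1\leq d\leq q-2$. Let $C$ be the code of univariate polynomials of degree at most $d$, so that $t=1$ and $\delta=1-d/q$. For every $n\geq2$, the function $f(x)=x_1^{d+1}x_2^{q/p-1}$ on $\F^n$ satisfies
$$\rho_1(f)\leq 2/q \qquad\mbox{and}\qquad \dist(f)\geq\delta-2/q.$$
\end{theorem}

If we fix $p$ and let $q$ grow with $\delta$ bounded below, the robustness of the line test tends to zero. Therefore $\max\{t,2\}$ is exactly the least dimension in which the flat test has robustness depending only on $\delta$, for all base codes of dimension $t$.

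\subsection{Low-degree testing}

Polynomials of total degree at most $d<q$ form a lift from dimension $2$, and from dimension $1$ if $d<q-q/p$. So Theorems~\ref{thm:main} and~\ref{thm:natural} give the following improvement of the analysis of the plane test in~\cite{GHS}.

\begin{corollary}
Let $d\leq q-3$ and $\delta=1-d/q$. The plane test for polynomials of total degree at most $d$ is $\Omega(\delta^2)$-robust. If $d<q-q/p$, it is $\Omega(\delta)$-robust.
\end{corollary}

Theorem~\ref{thm:lines} also applies to ordinary polynomials, at $d=q-q/p-1$. For example, take $p=2$ and $d=q/2-1$. A function with degree at most $d$ on every line then has total degree at most $d$~\cite{FS}. Yet a function can be within two errors of degree $d$ on an average line and still have distance at least $1/2-1/q$ from every polynomial of degree at most $d$.

\subsection{Technique}

The proof of Theorem~\ref{thm:main} has two stages. The first handles flats of dimension $t+O(1)$. It uses the induction on $n$ of Bhattacharyya et al.~\cite{BKSSZ}: either $f$ stays far from the code on all but a few hyperplanes, or the nearby codewords on many hyperplanes can be sewn into a single one. The sewing lemma in this stage is a form of the hyperplane agreement lemma of Kelman, Meir and Zheng~\cite{KMZ}. Like theirs, it combines the consistency graph of Raz and Safra~\cite{RS} with the testing theorem of~\cite{KM}.

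The second stage contains the main new argument. It lowers the dimension of the test one step at a time, down to $t+1$. In the last step we must sew together codewords on hyperplanes of $\F^{t+2}$. The usual argument observes that when two hyperplanes disagree, many others must disagree with one of them. This is weak when the base code has words of small weight, as a point of disagreement lies on only a $1/q$ fraction of the hyperplanes.

We instead count the points at which a hyperplane is outvoted by the others. Two inconsistent hyperplanes differ in at least three points. So, ignoring a small exceptional set, one of them is outvoted at {\em two} points of their intersection. Two points lie on only a $1/q^2$ fraction of the hyperplanes, and comparing the two counts shows that nobody is outvoted at all. The parity code is the only base code with words of weight two, which explains its special role. We are left with a function that is exactly a codeword on most hyperplanes. We correct it one point at a time, as is done in~\cite{KM}, but we locate the points through the structure of low-weight polynomials of degree $q-1$. This loses no factor of $q$.

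\paragraph{Organization of this paper:}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas, whose proofs occupy Section~\ref{sec:analysis}. Section~\ref{sec:natural} proves Theorems~\ref{thm:natural} and~\ref{thm:lines}. The appendix gives the examples showing that Theorem~\ref{thm:main} is tight.

\section{Proof of Main Theorem}\label{sec:main}

We work with the distance to the code truncated at about $\delta$, and show that restriction to a random flat preserves it up to a constant factor. For functions close to the code this is a second moment computation (Lemma~\ref{lem:close}). For general functions we first prove it for flats of dimension $t+O(1)$ (Lemma~\ref{lem:induction}). We then show that each further drop in dimension costs a constant factor (Lemma~\ref{lem:descent}).

\subsection{Preliminaries}

Let $s=\delta q^t$ be the minimum weight of $C$, and let $\Delta=(s-1)/q^t$. We write $\one_x$ for the indicator function of a point $x$, and use similar notation for conditions. The following facts are standard; the distance bound is from~\cite{GKS}.

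\begin{proposition}[Properties of lifts]\label{prop:lifts}
Let $C$ be a base code and let $k,n\geq t$.
\begin{enumerate}
\item If $P\in C_n$ and $M:\F^k\to\F^n$ is affine, then $P\circ M\in C_k$.
\item We have $s\geq2$, with equality only for the parity code.
\item Every nonzero word of $C_k$ has weight at least $1+(s-1)q^{k-t}$. In particular it has weight at least $s$ and relative weight at least $\Delta$.
\end{enumerate}
Consequently $C_k$ is itself a base code, and its lifts are the codes $C_n$ with $n\geq k$.
\end{proposition}

\begin{proof}
(1) The image under $M$ of a $t$-flat $B$ lies in some $t$-flat. So $(P\circ M)|_B$ is a word of $C$ composed with an affine map.

(2) The translates of a word of weight one span all functions, so $s\geq2$. Suppose $\one_x+\lambda\one_y\in C$ with $\lambda\neq0$. The affine group is 2-transitive, so this holds for all $x\neq y$. If $q^t\geq3$, taking differences gives $\one_y-\one_z\in C$ for all $y,z$. If $q^t=2$ this is immediate. These words span the parity code, which has codimension one.

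(3) Fix a point in the support of the word. Every $t$-flat through this point contains at least $s-1$ further points of the support. Averaging over these flats, the weight is at least $1+(s-1)(q^k-1)/(q^t-1)$.
\end{proof}

A {\em hyperplane} is a flat of codimension one. We regard a hyperplane as parallel to itself.

\begin{proposition}[Properties of flats]\label{prop:flats}
Let $n\geq2$ and let $N=q^n+\cdots+q^2+q$ be the number of hyperplanes in $\F^n$. Thus $q^n<N<q^{n+1}/(q-1)\leq2q^n$.
\begin{enumerate}
\item A point lies on $N/q$ hyperplanes, two distinct points lie on at most $N/q^2$, and an $(n-2)$-flat lies on $q+1$.
\item If $H$ is a fixed hyperplane and $H'$ is a random hyperplane not parallel to $H$, then $H\cap H'$ is a uniformly random hyperplane of $H$.
\item If $\cali$ is a family of hyperplanes, the number of its members through a random point has mean $|\cali|/q$ and variance at most $|\cali|/q$.
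\item If a subset of $\F^n$ has density $e$, its density in a random $k$-flat has mean $e$ and variance at most $e/q^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two items are direct counts. For (3), membership in two distinct hyperplanes gives events that are independent or disjoint. For (4), two distinct points of a randomly parametrized flat form a uniformly random pair of distinct points of $\F^n$.
\end{proof}

Let $\Rej_k(f)$ be the probability that $f|_A\notin C_k$ for a random $k$-flat $A$. We use two published results.

\begin{theorem}[{\cite[Theorem 1.5]{KM}}]\label{thm:km}
There is an integer $\kappa\geq0$ such that for all $q$ and $t$, every base code $C$, every $n\ge t$ and every $g:\F^n\to\F$, we have $\Rej_t(g)\geq q^{-\kappa}\min\{1,q^t\dist(g)\}$.
\end{theorem}

\begin{theorem}[\cite{Jam,BrS}]\label{thm:blocking}
A subset of $\F^2$ that meets every line has at least $2q-1$ points.
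\end{theorem}

\subsection{Key Lemmas}

For the rest of this section, and in Sections~\ref{ssec:close}--\ref{ssec:descent}, we assume $s\geq3$. Then
$$\Delta\geq2\delta/3\qquad\mbox{and}\qquad\Delta\geq2q^{-t}.$$

\begin{definition}[Truncated distance]
Let $\phi(f)=\min\{\dist(f)/\Delta,1\}$, and let $\Phi_k(f)=\E_A[\phi(f|_A)]$, where $A$ is a uniformly random $k$-flat.
\end{definition}

The first lemma deals with functions well inside the unique decoding radius.

\begin{lemma}\label{lem:close}
Let $n\geq k\geq t+1$ and $f:\F^n\to\F$. If $\dist(f)\leq\Delta/8$, then $\Phi_k(f)\geq\phi(f)/4$.
\end{lemma}

The second removes the dependence on $n$.

\begin{lemma}\label{lem:induction}
Let $k_0=t+\kappa+17$. For every $n\geq k_0$ and $f:\F^n\to\F$, we have $\Phi_{k_0}(f)\geq\phi(f)/256$.
\end{lemma}

The third, which takes most of the work, lets us go down to dimension $t+1$.

\begin{lemma}\label{lem:descent}
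There is an absolute constant $\eta\in(0,1)$ such that for every $n\geq t+2$ and $f:\F^n\to\F$, we have $\Phi_{n-1}(f)\geq\eta\cdot\phi(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\min\{n,k_0\}$. Then $\Phi_k(f)\geq\phi(f)/256$, trivially if $k=n$ and by Lemma~\ref{lem:induction} otherwise. A random hyperplane of a random $j$-flat is a random $(j-1)$-flat. So for $t+2\leq j\leq k$, applying Lemma~\ref{lem:descent} inside each $j$-flat gives $\Phi_{j-1}(f)\geq\eta\,\Phi_j(f)$. With $c_0=\eta^{\kappa+16}/256$ we obtain
\begin{equation}\label{eq:main}
\Phi_{t+1}(f)\geq c_0\,\phi(f).
\end{equation}
Hence $\rho_{t+1}(f)\geq\Delta\,\Phi_{t+1}(f)\geq c_0\min\{\dist(f),\Delta\}$, and the theorem holds with $c_1=2c_0/3$.
\end{proof}

\section{Analysis of the flat tests}\label{sec:analysis}

\subsection{Lemma~\ref{lem:close}: When $f$ is close to the code}\label{ssec:close}

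{\bf Lemma~\ref{lem:close} (recalled):}
{\em Let $n\geq k\geq t+1$ and $f:\F^n\to\F$. If $\dist(f)\leq\Delta/8$, then $\Phi_k(f)\geq\phi(f)/4$.}

\begin{proof}
Let $P\in C_n$ be closest to $f$, let $e=\dist(f,P)$, and let $X=\dist(f|_A,P|_A)$ for a random $k$-flat $A$. We have
$$\Delta\cdot\phi(f|_A)\geq X-2X^2/\Delta.$$
Indeed, if $X\leq\Delta/2$ then $P|_A$ is a closest codeword to $f|_A$ and the left side equals $X$. Otherwise the right side is negative. By Proposition~\ref{prop:flats}(4), $\E[X]=e$ and $\E[X^2]\leq e^2+e/q^k$. Since $\Delta q^k\geq2q\geq4$, we get
\[\Delta\cdot\Phi_k(f)\geq e\left(1-\frac{2e}{\Delta}-\frac{2}{\Delta q^k}\right)\geq\frac e4. \qedhere\]
\end{proof}

\subsection{Lemma~\ref{lem:induction}: Flats of dimension $t+O(1)$}

We use the following terminology here and in the next subsection. Suppose each hyperplane $H$ in some family has been given a codeword $P_H\in C_{n-1}$ defined on $H$. We say that $H$ and $H'$ {\em conflict} if $P_H(x)\neq P_{H'}(x)$ for some $x\in H\cap H'$. We call a hyperplane $H'$ {\em noisy for $H$} if it is not parallel to $H$, and $f$ differs from $P_H$ on at least a $\Delta/2$ fraction of $H\cap H'$.

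Let $n\geq t+2$. If $H$ and $H'$ conflict, then $P_H$ and $P_{H'}$ restrict to distinct words of $C_{n-2}$ on $H\cap H'$. By Proposition~\ref{prop:lifts}(3), these words differ in at least three points, and one of the two hyperplanes is noisy for the other.

We now prove the hyperplane agreement lemma (cf.~\cite{BKSSZ,KMZ}) with the parameters we need.

\begin{lemma}\label{lem:sew}
Let $n\geq t+2$ and $K=q^{t+\kappa+9}$. If $\dist(f|_H)\leq\Delta/32$ for $K$ distinct hyperplanes $H$ of $\F^n$, then $\dist(f)\leq\Delta/8$.
\end{lemma}

\begin{proof}
For each of these hyperplanes let $P_H$ be a closest codeword to $f|_H$. By Proposition~\ref{prop:flats}(2),(4) and Chebyshev's inequality, the number of hyperplanes that are noisy for $H$ is at most
$$2q^n\cdot\frac{(\Delta/32)\,q^{-(n-2)}}{(\Delta/4)^2}=\frac{q^2}{\Delta}\leq\frac{q^{t+2}}{2}.$$
So there are at most $Kq^{t+2}$ ordered conflicting pairs. Discard every hyperplane with more than $2q^{t+2}$ conflicts. This leaves a family $\calg$ with $|\calg|\geq K/2$.

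Let $U$ be the set of points that lie on fewer than $|\calg|/(2q)$ members of $\calg$. By Proposition~\ref{prop:flats}(3), $U$ has density at most $4q/|\calg|\leq8q/K$. Suppose two members of $\calg$ disagree at a point $x\notin U$. Then every member through $x$ conflicts with one of them, so $K/(4q)\leq4q^{t+2}$, which is false. For $x\notin U$ we may therefore define $g(x)$ as the common value of $P_H(x)$ over the members $H\ni x$. On $U$ we set $g=f$.

The function $g$ is close to $f$. Each point where they differ is a point of disagreement between $f$ and $P_H$ for at least $|\calg|/(2q)$ members $H$. Each member has at most $\Delta q^{n-1}/32$ such points. Hence $\dist(f,g)\leq\Delta/16$.

The function $g$ is also close to the code. If a $t$-flat $B$ misses $U$ and lies in some $H\in\calg$, then $g|_B=P_H|_B\in C$. A random $B$ meets $U$ with probability at most $8q^{t+1}/K$. Next choose $t+1$ independent random points. The number of members of $\calg$ containing all of them has mean $|\calg|/q^{t+1}$. Its variance is at most its mean, since the events involved are pairwise independent or disjoint. So it is zero with probability at most $2q^{t+1}/K$. The points are affinely independent with probability at least $1-q^{t-n}\geq1/2$, and in that case they span a uniformly random $t$-flat. Altogether,
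$$\Rej_t(g)\leq12q^{t+1}/K<q^{-\kappa}/16.$$
Theorem~\ref{thm:km} gives $\dist(g)\leq q^{-t}/16\leq\Delta/32$, and the lemma follows.
\end{proof}

{\bf Lemma~\ref{lem:induction} (recalled):}
{\em Let $k_0=t+\kappa+17$. For every $n\geq k_0$ and $f:\F^n\to\F$, we have $\Phi_{k_0}(f)\geq\phi(f)/256$.}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:sew}, so that $K/q^{k_0}\leq1/256$. In view of Lemma~\ref{lem:close}, it is enough to show that
$$\dist(f)>\Delta/32\quad\Longrightarrow\quad\Phi_{k_0}(f)\geq\frac1{256}+\frac K{q^n}.$$
The right side is at most $1/128$. We use induction on $n$. If $n=k_0$, then $\Phi_{k_0}(f)=\phi(f)>1/32$. For $n>k_0$, let $J$ be the number of hyperplanes $H$ with $\dist(f|_H)\leq\Delta/32$.

\begin{enumerate}
\item {\bf Case 1:} $J<K$. The inductive hypothesis applies on all but at most a $K/q^n$ fraction of the hyperplanes. Therefore
$$\Phi_{k_0}(f)=\E_H[\Phi_{k_0}(f|_H)]\geq\frac1{256}+\frac K{q^{n-1}}-\frac K{q^n}\geq\frac1{256}+\frac K{q^n}.$$
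\item {\bf Case 2:} $J\geq K$. Lemma~\ref{lem:sew} gives $\dist(f)\leq\Delta/8$. Lemma~\ref{lem:close} then gives $\Phi_{k_0}(f)\geq\phi(f)/4>1/128$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Lemma~\ref{lem:descent}: Going down one dimension}\label{ssec:descent}

We reduce Lemma~\ref{lem:descent} to a statement about exact codewords, which is proved in Section~\ref{ssec:exact}.

\begin{lemma}\label{lem:exact}
Let $D$ be any base code on $\F^m$, and let $g:\F^{m+2}\to\F$. Suppose that $g|_H\in D_{m+1}$ for at least a $19/20$ fraction of the hyperplanes $H$. Then some $P\in D_{m+2}$ agrees with $g$ on every hyperplane $H$ for which $g|_H\in D_{m+1}$.
\end{lemma}

{\bf Lemma~\ref{lem:descent} (recalled):}
{\em There is an absolute constant $\eta\in(0,1)$ such that for every $n\geq t+2$ and $f:\F^n\to\F$, we have $\Phi_{n-1}(f)\geq\eta\cdot\phi(f)$.}

\begin{proof}
Set $\gamma=2^{-16}$, $\alpha=\gamma^2/4$ and $\eta=\alpha\gamma$. Since $\phi(f)\leq1$, we may assume that $\Phi_{n-1}(f)<\eta$. We will show that $\dist(f)\leq\Delta/8$, after which Lemma~\ref{lem:close} finishes the proof.

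Let $N$ be the number of hyperplanes. By Markov's inequality, all but at most $\gamma N$ of them satisfy $\dist(f|_H)\leq\alpha\Delta$. For each such $H$, let $P_H$ be a closest codeword to $f|_H$. By Markov's inequality again, at most $2\alpha N$ hyperplanes are noisy for $H$. So there are at most $4\alpha N^2=\gamma^2N^2$ ordered conflicting pairs. Discard the hyperplanes with more than $\gamma N$ conflicts. We are left with a family $\calg$ of size at least $(1-2\gamma)N$, each of whose members has at most $\gamma N$ conflicts.

Call a point {\em heavy} for a family of hyperplanes if it lies on at least $N/(4q)$ of its members.

\begin{claim}\label{clm:heavy}
If $|\cali|\leq\xi N$ and $\xi\leq1/8$, then at most $64\xi q$ points are heavy for $\cali$.
\end{claim}

\begin{proof}
At a heavy point, the number of members through the point exceeds its mean by at least $N/(8q)$. By Proposition~\ref{prop:flats}(3), a random point is heavy with probability at most $(\xi N/q)\cdot(8q/N)^2=64\xi q/N$. There are fewer than $N$ points.
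\end{proof}

Let $U$ be the set of points that are heavy for the complement of $\calg$. Then $|U|\leq128\gamma q$, and every $x\notin U$ lies on more than $3N/(4q)$ members of $\calg$. For $x\notin U$, let $g(x)$ be a most frequent value of $P_H(x)$ among these members. Define $g$ arbitrarily on $U$. For $H\in\calg$, let
$$M_H=\{x\in H\setminus U\mid P_H(x)\neq g(x)\}$$
be the set of points at which $H$ is outvoted.

Let $x\in M_H$. The value $P_H(x)$ is no more frequent than $g(x)$, so at least half of the members through $x$ disagree with $H$ there. In particular,
\begin{equation}\label{eq:outvoted}
|\{H'\in\calg\mid x\in H',\ P_{H'}(x)\neq P_H(x)\}|\geq N/(4q).
\end{equation}
So $x$ is heavy for the family of hyperplanes that conflict with $H$. Claim~\ref{clm:heavy} now gives $|M_H|\leq64\gamma q$.

\begin{claim}\label{clm:empty}
$M_H$ is empty for every $H\in\calg$.
\end{claim}

\begin{proof}
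For an ordered pair $(H,H')$ of members of $\calg$, let $S$ be the set of points of $H\cap H'$ at which $P_H$ and $P_{H'}$ differ. Put
$$a=|S\cap M_H|,\qquad a'=|S\cap M_{H'}|,\qquad u=|S\cap U|.$$
We first check that
\begin{equation}\label{eq:three}
a+a'\leq2a(a-1)+2a'(a'-1)+(a+a')u.
\end{equation}
This is clear if $S$ is empty or $u\geq1$. Otherwise $S\subseteq M_H\cup M_{H'}$ and $|S|\geq3$. The larger of $a$ and $a'$, say $a$, is then at least $2$, and so $a+a'\leq2a\leq2a(a-1)$.

Summing (\ref{eq:three}) over all ordered pairs and using the symmetry between $H$ and $H'$, we get
$$\sum_{H,H'}a\ \leq\ 2\sum_{H,H'}a(a-1)+\sum_{H,H'}au.$$
Fix $H$. By (\ref{eq:outvoted}), $\sum_{H'}a\geq|M_H|\cdot N/(4q)$. Two distinct points lie on at most $N/q^2$ hyperplanes, and $M_H$ is disjoint from $U$. Hence
$$\sum_{H'}a(a-1)\leq|M_H|^2\,\frac N{q^2}\qquad\mbox{and}\qquad\sum_{H'}au\leq|M_H|\,|U|\,\frac N{q^2}.$$
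Combining these bounds and dividing by $N/q$,
$$\frac14\sum_H|M_H|\ \leq\ \sum_H|M_H|\cdot\frac{2|M_H|+|U|}{q}\ \leq\ 256\gamma\sum_H|M_H|.$$
Since $256\gamma<1/4$, the sum must be zero.
\end{proof}

Let $\calg'$ consist of the members of $\calg$ that miss $U$. By Claim~\ref{clm:empty}, $g|_H=P_H$ for all $H\in\calg'$. At most $|U|N/q\leq128\gamma N$ hyperplanes meet $U$. So the complement of $\calg'$ has size at most $130\gamma N<N/20$. Lemma~\ref{lem:exact}, with $D=C_{n-2}$, gives a word $P\in C_n$ such that $P|_H=P_H$ for all $H\in\calg'$.

It remains to count the points where $f$ and $P$ differ. By Claim~\ref{clm:heavy}, at most $64\cdot130\gamma q<q/4$ points are heavy for the complement of $\calg'$. Since $\Delta q^n\geq2q^2\geq4q$, they have density at most $\Delta/16$. Every other point lies on more than $3N/(4q)$ members of $\calg'$, and each member contains at most $\alpha\Delta q^{n-1}$ points where $f\neq P$. Therefore
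\[\dist(f,P)\leq\frac\Delta{16}+\frac43\,\alpha\Delta\leq\frac\Delta8. \qedhere\]
\end{proof}

\subsection{Lemma~\ref{lem:exact}: When most hyperplanes carry exact codewords}\label{ssec:exact}

Fix a base code $D$ on $\F^m$. A flat of dimension $k\geq m$ is {\em bad} for a function if the restriction to that flat is not in $D_k$. Our plan is to find an $(m+1)$-flat with very few bad $m$-flats, and to show that a single point is responsible for them. We begin with two claims.

For $w:\F^m\to\F$ and $1\leq j\leq m$, define
$$(\sigma_jw)(x)=\one_{x_j=0}\cdot\sum_{z\in\F}w(x_1,\ldots,x_{j-1},z,x_{j+1},\ldots,x_m).$$

\begin{claim}\label{clm:push}
If $w\in D$, then $\sigma_jw\in D$.
\end{claim}

\begin{proof}
Displaying only the $j$th argument, we have $(\sigma_jw)(x)=\sum_zw(\ldots,z,\ldots)-\sum_zw(\ldots,zx_j,\ldots)$. Indeed, the two sums cancel when $x_j\neq0$, and the second has $q$ equal terms when $x_j=0$. Each summand is $w$ composed with an affine map.
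\end{proof}

The next claim is a vector-valued form of known facts about the two lowest weights of generalized Reed-Muller codes~\cite{DGM,Geil}. We give a short proof. Note that the Schwartz-Zippel bound holds for polynomials with vector coefficients, as one sees by looking at a nonzero coordinate.

\begin{claim}\label{clm:lowweight}
Let $V$ be a vector space over $\F$, and let $T:\F^r\to V$ be a nonzero polynomial of total degree at most $q-1$. If the support of $T$ has density less than $2(q-1)/q^2$, then $T$ is a constant vector times the indicator function of a hyperplane.
\end{claim}

\begin{proof}
Fix a direction, and choose coordinates so that it is the direction of the last axis. Let $j$ be the degree of $T$ in the last variable. The corresponding leading coefficient has degree at most $q-1-j$ in the other variables. So at least a $(j+1)/q$ fraction of the lines in this direction contain at least $q-j$ points of the support. For $1\leq j\leq q-2$ we have $(j+1)(q-j)\geq2(q-1)$, contrary to the hypothesis. Thus either $j=0$ and $T$ is constant on all lines in this direction, or $j=q-1$ and the support meets all of them.

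The directions of the first kind, together with $0$, form a subspace $W$. Suppose $W$ has codimension at least two, and pick a two-dimensional subspace $W'$ with $W'\cap W=\{0\}$. The support meets every line in every translate of $W'$. By Theorem~\ref{thm:blocking} its density is at least $(2q-1)/q^2$, a contradiction. So $T$ is a function of a single linear form. As its support has density less than $2/q$, it is nonzero for just one value of that form.
\end{proof}

A bound of the type in part (1) below appears in~\cite{HSS,HRS}, and the case of equality was examined in~\cite{KM}. Part (2) shows that the same structure persists up to almost twice the minimum.

\begin{lemma}\label{lem:local}
Let $h:\F^{m+1}\to\F$ with $h\notin D_{m+1}$.
\begin{enumerate}
\item At least $q^m$ hyperplanes are bad for $h$.
\item If $q\geq4$ and fewer than $2(q-1)q^{m-1}$ hyperplanes are bad for $h$, then $h$ differs from a word of $D_{m+1}$ in exactly one point.
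\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)\in\F^m\times\F$ in which some bad hyperplane is the graph $y=\ell(x)$ of an affine function. Hyperplanes that are not graphs will be called {\em vertical}. Let $V=\{\F^m\to\F\}/D$, and write $[v]$ for the class of a function $v$. Expand $h(x,y)=\sum_{j=0}^{q-1}h_j(x)y^j$. For $\ell(x)=\langle a,x\rangle+b$, let
$$T(\ell)=[h(x,\ell(x))]=\sum_{j=0}^{q-1}[h_j\,\ell^j].$$
The $j$th term is a homogeneous polynomial of degree $j$ in $(a,b)\in\F^{m+1}$. The graph of $\ell$ is bad exactly when $T(\ell)\neq0$. So $T$ is a nonzero polynomial of degree at most $q-1$, and part (1) follows from the Schwartz-Zippel bound.

Now assume the hypotheses of part (2). By Claim~\ref{clm:lowweight},
$$T(\ell)=\omega\cdot(1-\Lambda(\ell)^{q-1})$$
for some nonzero $\omega\in V$ and some nonconstant affine function $\Lambda$ of $(a,b)$. Write the linear part of $\Lambda$ as $\Lambda_0(\ell)=\langle a,u\rangle+\theta b$. Let
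$$w(x)=h_{q-1}(x)=-\sum_{y\in\F}h(x,y).$$
Comparing the terms of degree $q-1$ in the two expressions for $T$ gives $[w\,\ell^{q-1}]=-\omega\,\Lambda_0(\ell)^{q-1}$. We take $\ell=1$, and then use $\one_{\ell=0}=1-\ell^{q-1}$, to get
\begin{equation}\label{eq:top}
[w]=-\omega\,\theta^{q-1}\qquad\mbox{and}\qquad[w\cdot\one_{\ell=0}]=\omega\cdot\left(\Lambda_0(\ell)^{q-1}-\theta^{q-1}\right).
\end{equation}

{\bf Step 1: $\theta\neq0$.} Suppose that $\theta=0$, so $u\neq0$. There are $q^m$ functions $\ell$ with $\langle a,u\rangle=1$, and they define distinct vertical hyperplanes $\{(x,y)\mid\ell(x)=0\}$. We show that each of these is bad. Change coordinates on $\F^m$ so that $\ell(x)=x_1$. If the hyperplane were not bad, the function $\tilde h(x)=h((0,x_2,\ldots,x_m),x_1)$ would be in $D$. By Claim~\ref{clm:push}, so would $\sigma_1\tilde h=-w\cdot\one_{\ell=0}$. This contradicts (\ref{eq:top}). Together with the $q^m$ bad graphs we have found $2q^m$ bad hyperplanes, which is too many.

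So we may scale $\Lambda$ to make $\theta=1$. Then $\Lambda(\ell)=\ell(u)-y_0$ for some $y_0\in\F$. In other words,
\begin{equation}\label{eq:star}
\mbox{the bad graphs are exactly the graphs through the point $(u,y_0)$.}
\end{equation}
Translate the coordinates so that this point is the origin. Now $\Lambda(\ell)=\Lambda_0(\ell)=\ell(0)$.

{\bf Step 2: a change at the origin repairs all graphs.} For $\beta\neq0$, taking $\ell=x_i-\beta$ in (\ref{eq:top}) gives $w\cdot\one_{x_i=\beta}\in D$. Summing over $\beta$, the function $w'=w\cdot\one_{x_i\neq0}$ is in $D$. The operator $\sigma_i$ fixes every function supported on $x_i=0$, so $w-\sigma_iw=w'-\sigma_iw'\in D$. By Claim~\ref{clm:push} the operators $\sigma_i$ act on $V$, and we have just shown that each of them fixes $[w]$. Hence
$$-\omega=[w]=[\sigma_1\cdots\sigma_mw]=\lambda\,[\one_0],\qquad\mbox{where }\lambda=\sum_xw(x).$$
Let $h'$ be obtained from $h$ by adding $\lambda$ to its value at the origin. This adds $\lambda[\one_0]=-\omega$ to $T(\ell)$ when $\ell(0)=0$, and changes nothing otherwise. So no graph is bad for $h'$.

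{\bf Step 3: $h'\in D_{m+1}$.} Suppose not. All bad hyperplanes of $h'$ are vertical, so there are fewer than $q^{m+1}/(q-1)$ of them. For $q\geq4$ this is at most $2(q-1)q^{m-1}$. We may therefore apply the argument leading to (\ref{eq:star}) to $h'$, in suitable new coordinates. It gives a point $z$ and a direction $e'$ such that every hyperplane through $z$ not containing the direction $e'$ is bad for $h'$. Some linear form is nonzero both on $e'$ and on the direction of the original $y$-axis. Its level set through $z$ is bad for $h'$, and is a graph in the original coordinates. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $N$ be the number of hyperplanes of $\F^{m+2}$, let $\calx$ be the set of those that are bad for $g$, and let $\xi=|\calx|/N\leq1/20$. We use induction on $|\calx|$. If $\calx$ is empty, then $g\in D_{m+2}$. So assume it is not.

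First, $q$ must be large. A bad hyperplane contains at least $q^m$ bad $m$-flats, by Lemma~\ref{lem:local}(1). Each of these lies on $q$ further hyperplanes, and all the hyperplanes obtained in this way are bad and distinct. Thus $N/20\geq q^{m+1}\geq N/(2q)$, which gives $q\geq10$.

Next we find a bad hyperplane containing few bad $m$-flats. Let $B$ be a random $m$-flat, and let $Y$ be the number of members of $\calx$ among the $q+1$ hyperplanes through $B$. Then $\E[Y]=(q+1)\xi$. A random ordered pair of distinct hyperplanes through $B$ is uniform among the $N(N-q)$ nonparallel pairs. Since $N\geq q^2+q$,
$$\E[Y(Y-1)]\leq(q+1)q\cdot\frac{\xi^2N}{N-q}\leq(q+1)^2\xi^2.$$
So $\Var[Y]\leq\E[Y]$. If $B$ is bad then $Y=q+1$, and Chebyshev's inequality gives
$$\Pr[B\mbox{ is bad}]\leq\frac{\xi}{(q+1)(1-\xi)^2}.$$
We can also sample $B$ by choosing a random hyperplane and then a random $m$-flat inside it. Only members of $\calx$ contain bad $m$-flats. So in some $H\in\calx$, the fraction of bad $m$-flats is at most $1/((q+1)(1-\xi)^2)$. As $H$ contains fewer than $q^{m+2}/(q-1)$ flats of dimension $m$, the number of bad ones is less than
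$$\frac{q^2}{q^2-1}\cdot\frac{q^m}{0.95^2}<1.2\,q^m<2(q-1)q^{m-1}.$$

By Lemma~\ref{lem:local}(2), changing $g$ at a single point $x\in H$ gives a function $g'$ with $g'|_H\in D_{m+1}$. Since $D$ has no word of weight one, every $m$-flat of $H$ through $x$ is bad for $g$. Every hyperplane through $x$ contains such a flat, and so belongs to $\calx$. Hence $g'$ agrees with $g$ on all hyperplanes outside $\calx$, and the hyperplanes that are bad for $g'$ lie in $\calx\setminus\{H\}$. The inductive hypothesis, applied to $g'$, gives the required $P$.
\end{proof}

\section{The natural test}\label{sec:natural}

\subsection{Base codes of dimension at least two}

Let $t\geq2$, and suppose first that $\delta\geq3q^{1-t}$. Let $C^-$ be the set of functions $v:\F^{t-1}\to\F$ such that $(x_1,\ldots,x_t)\mapsto v(x_1,\ldots,x_{t-1})$ belongs to $C$. This is a linear space containing the constants. The invariance of $C$ under all affine maps shows that $C^-$ is affine-invariant, and also that:
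\begin{enumerate}
\item[(a)] every restriction of a word of $C$ to a $(t-1)$-flat is in $C^-$, that is, $C\subseteq C^-_t$;
\item[(b)] if $v\in C^-$ and $M:\F^t\to\F^{t-1}$ is affine, then $v\circ M\in C$.
\end{enumerate}
The relative distance of $C^-$ is at least $\delta$, so its minimum weight is at least $3$. Thus $C^-$ is a base code to which Theorem~\ref{thm:main} applies, and all its lifts have relative distance at least $2\delta/3$. Below, $\dist(\cdot)$ and $\rho_t$ continue to refer to $C$.

\begin{lemma}\label{lem:gap}
Let $t\geq2$ and $\delta\geq3q^{1-t}$. If $P\in C^-_n\setminus C_n$, then $\rho_t(P)\geq4\delta^2/9$.
\end{lemma}

\begin{proof}
Since $P\notin C_n$, there is a function $\psi$ in the dual code of $C$ for which
$$T(M)=\sum_{x\in\F^t}\psi(x)P(M(x))$$
is not identically zero, as $M$ ranges over the affine maps $\F^t\to\F^n$. These maps form a vector space of dimension $n(t+1)$, and $M\mapsto M(x)$ is linear for each $x$. By Proposition~\ref{prop:lifts}(1), $T$ is a word of $C^-_{n(t+1)}$. So $T(M)\neq0$ for at least a $2\delta/3$ fraction of all $M$.

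If $M$ is not injective, its image lies in a $(t-1)$-flat. Then $P\circ M\in C$ by (b), and $T(M)=0$. Hence $T(M)\neq0$ for at least a $2\delta/3$ fraction of the injective maps, and $P|_B\notin C$ for at least that fraction of the $t$-flats $B$. For each such flat, $P|_B\in C^-_t\setminus C$. By (a), its distance from $C$ is at least $2\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Let $f:\F^n\to\F$. We may assume $n\geq t+1$.

{\bf Case 1:} $\delta\geq3q^{1-t}$. Let $\epsilon=\rho_t(f)$. We are done if $\epsilon\geq c_1\delta^2/5$, so assume otherwise. Let $P$ be a closest word to $f$ in $C^-_n$. By (a), a function on a $t$-flat is at least as close to $C^-_t$ as to $C$. So Theorem~\ref{thm:main}, applied to $C^-$, gives $\epsilon\geq c_1\min\{\dist(f,P),\delta\}$. It follows that $\dist(f,P)\leq\epsilon/c_1<\delta^2/5$. Since $c_1\leq1$,
$$\rho_t(P)\leq\epsilon+\dist(f,P)<2\delta^2/5<4\delta^2/9.$$
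By Lemma~\ref{lem:gap}, $P\in C_n$. Therefore $\epsilon\geq c_1\dist(f)$.

For the other two cases we use the bounds
$$\rho_t(f)\geq q^{-t}\,\Rej_t(f)\qquad\mbox{and}\qquad\Rej_k(f)\geq\Rej_{k+1}(f)/(2q)\quad(t\le k<n).$$
The first is immediate. The second is Lemma~\ref{lem:local}(1) for $D=C_k$, because a $(k+1)$-flat has at most $2q^{k+1}$ hyperplanes.

{\bf Case 2:} $\delta<3q^{1-t}$ and $s\geq3$. By (\ref{eq:main}), $\Rej_{t+1}(f)\geq\Phi_{t+1}(f)\geq c_0\dist(f)$. Hence
$$\rho_t(f)\geq\frac{c_0}{2}\,q^{-(t+1)}\dist(f)\geq\frac{c_0}2\left(\frac\delta3\right)^{\frac{t+1}{t-1}}\dist(f).$$
The exponent is at most $2$ when $t\geq3$. When $t=2$ it is $3$, and then $\delta<3/q$.

{\bf Case 3:} $C$ is the parity code, so $\delta=2q^{-t}$. The base code $C_{t+1}$ has minimum weight at least $q+1\geq3$. If $n\geq t+2$, applying (\ref{eq:main}) to it gives $\Rej_{t+2}(f)\geq c_0\dist(f)$. If $n=t+1$, then $\Rej_{t+1}(f)\geq\dist(f)$ trivially. Either way,
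\[\rho_t(f)\geq\frac{c_0}4\,q^{-(t+2)}\dist(f)\geq\frac{c_0}{16}\,\delta^2\dist(f). \qedhere\]
\end{proof}

\subsection{The line test is not robust}

Friedl and Sudan~\cite{FS} observed that $x_1^{q-q/p}x_2^{q/p}$ has total degree $q$, but has degree at most $q-q/p$ on every line. Our example comes from dividing a function of this kind by $x_2$. The division lowers the degree on almost every line, at the cost of one error per line.

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Write $Q=q/p$, so that $d+1\geq q-Q\geq Q$. Let $L$ be a line on which $x_2$ is not constant. We show that $\dist(f|_L)\leq1/q$.

If $x_1$ is constant on $L$, then $f|_L$ has degree at most $Q-1\leq d$. Otherwise parametrize $L$ so that $x_1=z$ and $x_2=az+b$, with $a\neq0$. As functions on $\F$,
$$(az+b)\cdot f|_L(z)=z^{d+1}(az+b)^Q=a^Qz^{d+2+Q-q}+b^Qz^{d+1}.$$
Here we used that $d+1+Q\geq q$ and $z^q=z$. The right side is a polynomial of degree at most $d+1$ that vanishes at $z=-b/a$. So it equals $(az+b)R(z)$ for a polynomial $R$ of degree at most $d$. Then $f|_L(z)=R(z)$ for all $z\neq-b/a$, as claimed.

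The fraction of lines on which $x_2$ is constant is $(q^{n-1}-1)/(q^n-1)<1/q$. Hence $\rho_1(f)\leq2/q$.

Now consider the lines parallel to the first axis on which $x_2\neq0$. They are disjoint and cover a $1-1/q$ fraction of $\F^n$. On each of them $f$ has degree exactly $d+1\leq q-1$, and so differs from any word of $C_n$ in at least $q-d-1$ points. Therefore $\dist(f)\geq(1-1/q)(\delta-1/q)\geq\delta-2/q$.
\end{proof}

\appendix

\section{Tightness of Theorem~\ref{thm:main}}\label{app}

We first show that the robustness $\Omega(\delta)$ cannot be improved to $\Omega(\delta^{\beta})$ for any $\beta<1$.

\begin{proposition}
There are base codes with $s=4$ and arbitrarily small $\delta$ for which the $(t+1)$-flat test has robustness $O(\delta\log^2(1/\delta))$.
\end{proposition}

\begin{proof}
Let $q=2$, and let $C$ consist of the polynomials of degree at most $d$ in $t=d+2$ variables. Then $\delta=2^{-d}$, and $C_n$ consists of the polynomials of degree at most $d$ in $n$ variables. The code $C_{t+1}$ has length $2^{d+3}$ and codimension $O(d^2)$. So every function on a $(t+1)$-flat can be made a codeword by changing $O(d^2)$ values, and $\rho_{t+1}(f)=O(d^22^{-d})$ for all $f$. For large $n$, a random $f$ has $\dist(f)\geq1/3$ with high probability.
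\end{proof}

Next we show that the parity code has to be excluded. The example uses the classical fact that in even characteristic, a conic together with its nucleus meets every line in an even number of points.

\begin{proposition}
Let $q$ be even and let $C$ be the parity code with $t=1$, so that $\delta=2/q$. There is a function $f:\F^3\to\F$ with $\dist(f)\geq1/q$ and $\rho_2(f)\leq2/q^2$.
\end{proposition}

\begin{proof}
Choose $\nu\in\F$ such that the form $R(v)=v_1^2+v_1v_2+\nu v_2^2$ vanishes only at $v=0$. Let $f$ be the indicator function of $\{(v,y)\in\F^2\times\F\mid y=R(v)\}$. The values of $f$ sum to $1$ on each of the $q^2$ lines parallel to the $y$-axis. Hence $\dist(f)\geq1/q$.

Consider a plane $y=\ell(v)$. The bilinear form $R(u+v)-R(u)-R(v)=u_1v_2+u_2v_1$ is nondegenerate. So after a translation, the support of $f$ in this plane is $\{v\mid R(v)=\beta\}$ for some $\beta\in\F$. If $\beta=0$, this is a single point. If $\beta\neq0$, add the origin to the set. A line through the origin then meets it in exactly two points, because square roots in $\F$ are unique. A line $\{u+zv\mid z\in\F\}$ that misses the origin has $u_1v_2+u_2v_1\neq0$. On such a line, $R(u+zv)=\beta$ is a separable quadratic equation in $z$, and has zero or two solutions. So for every $\beta$, the restriction of $f$ to the plane is within $1/q^2$ of $C_2$.

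The remaining planes form less than a $1/q$ fraction of all planes, and on each of them $f$ has relative weight $1/q$. Therefore $\rho_2(f)\leq2/q^2$.
\end{proof}

\end{document}
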